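\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\glp}{\mathsf{GLP}}
\newcommand{\ea}{\mathrm{EA}}
\newcommand{\pa}{\mathrm{PA}}
\newcommand{\atr}{\mathrm{ATR}_0}
\newcommand{\B}{\mathrm{B}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Prf}{\mathsf{Proof}}
\newcommand{\RFN}{\mathsf{RFN}}
\newcommand{\TI}{\mathsf{TI}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\red}{\sqsupseteq}
\newcommand{\abox}[1]{\llbracket #1\rrbracket}
\newcommand{\adia}[1]{\la\!\la #1\ra\!\ra}

\begin{document}

\title{The fine structure of M\"unchhausen provability}
\author{Claude}
\date{Autonomous unpublished manuscript}
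\maketitle

\begin{abstract}
Beklemishev's ordinal analysis of Peano Arithmetic through the provability logic $\glp$ rests on the reduction property and on Schmerl's formula. Both express strong consistency statements by iterating weaker ones. Joosten introduced M\"unchhausen provability in order to carry this method into the transfinite: a sentence is provable at level $\alpha$ if it follows from true consistency statements of lower levels. He showed that this interprets transfinite $\glp$, but the conservation results needed for an ordinal analysis were left open.

In this paper we supply them. Assuming only $\ea^+$ and the M\"unchhausen recursion, we prove one reduction theorem that covers both successor and limit levels, and a Schmerl formula for all pairs of levels and all lengths of iteration. No transfinite induction is used. At limits the answer differs from what the modal logic suggests: for $\delta>0$ the worm $\la\omega^\delta\ra\top$ has rank $\varphi_\delta(0)$, but its $\Pi^0_1$ ordinal is $\varphi_\delta(\omega)$.

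We then remove the ordinals from the recursion. We give a conservative extension of $\ea^+$ by one axiom in which the levels of provability are sentences of the theory itself, compared by their consistency strength. The sentences generated from $\top$ by the resulting binary operation are well-ordered in type $\Gamma_0$, and together they have the same arithmetical consequences as $\atr$.
\end{abstract}

\section{Introduction}

Japaridze's logic $\glp$ \cite{Jap} extends the provability logic of Solovay's theorem \cite{Sol} to a sequence $[0],[1],\ldots$ of ever stronger provability predicates. Its use in proof theory comes from two facts about the reading of $[n]$ as provability from true $\Pi^0_n$ sentences. The first is Beklemishev's \emph{reduction property} \cite{Bek04}: the statement $\la n+1\ra\psi$ is $\Pi^0_{n+1}$-conservative over the finite iterations of $\la n\ra$ on $\psi$. The second is Schmerl's \emph{fine structure formula} \cite{Sch,Bek03}, by which $\gamma$ iterations at level $n+1$ amount to $\omega^\gamma$ iterations at level $n$. Together they locate fragments of arithmetic in Turing's progression of iterated consistency, and so measure them by their $\Pi^0_1$ theorems.

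The logics $\glp_\Lambda$ with transfinitely many modalities were introduced in \cite{Bek05} to extend this analysis. Fern\'andez-Duque and Joosten \cite{FJ18} interpreted them by nesting the $\omega$-rule, but no reduction property was found for that interpretation (see \cite{Joo13}). This led Joosten \cite{Joo21} to \emph{M\"unchhausen provability}, where the oracles for $[\alpha]$ are just the true statements $\la\xi\ra\psi$ with $\xi<\alpha$. The definition needs no syntactic classes of hyperarithmetical formulas, and it is a single formula in which the level is a variable. Joosten proved soundness and, under further assumptions, completeness. His paper does not address the fine structure that motivated it.

Here we determine that fine structure. We work in the theory $T$ that adds the recursion, and nothing else, to elementary arithmetic with superexponentiation. Our first result (Theorem \ref{thm:reduction}) is that at \emph{every} level $\beta>0$, the $\beta$-consistency of a theory reduces to $\omega$ iterations of the schema of consistency at all lower levels. Our second (Theorem \ref{thm:fine}) is that $\gamma$ iterations at level $\alpha+\beta$ reduce to exactly $f_\beta(\gamma)$ iterations at level $\alpha$, where
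\[
f_1(\gamma)=\omega^\gamma,\qquad f_{\omega^\delta}(\gamma)=\varphi_\delta(\omega\cdot\gamma),\qquad f_{\beta+\beta'}=f_\beta\circ f_{\beta'}\qquad(\gamma,\delta>0)
\]
and $\varphi_\delta$ is the Veblen function. Both theorems are provable in the base theory, with all ordinals quantified. They give the $\Pi^0_1$ ordinal of every worm, that is, of every iterated consistency statement.

Our third result concerns the ordinals themselves. Much of the appeal of the analysis of $\pa$ is that $\varepsilon_0$ is recovered from the provability algebra. A transfinite interpretation seems to lose this, since it takes a notation system as input. Beklemishev's autonomous worms \cite{Bek05} and the bracket calculus of Fern\'andez-Duque and Hermo Reyes \cite{FH} avoid the problem on the modal side. We avoid it on the arithmetical side (Theorem \ref{thm:auto}). We let the levels be sentences and define their order by provability in the very theory that is being defined. This gives a provability algebra with one binary operation, from which $\Gamma_0$ and the arithmetical part of $\atr$ are recovered.

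The closest earlier work is that of Beklemishev and Pakhomov \cite{BP}. They add a truth predicate for each level, governed by uniform Tarski biconditionals, and obtain reduction properties and Schmerl formulas with exactly the ordinals given by the modal logic. Their limit step says that $\la\lambda\ra\top$ is conservative over $\{\la\xi\ra\top:\xi<\lambda\}$. This depends on the truth axioms being schematic. It fails for M\"unchhausen provability, and for every interpretation in which the modal axioms are provable with quantifiers over the levels (Proposition \ref{prop:nogo}). They also report that an earlier approach through compositional truth was set aside because of its complications. Our limit step is instead related to Kotlarski's theorem \cite{Kot} that compositional truth with global reflection is conservative over $\omega$-iterated uniform reflection; see also \cite{Das,Lel}. That theorem corresponds to the first limit level. We need all levels, arbitrary theories, and a finitary proof.

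Two limits of scope should be stated. We treat the version of M\"unchhausen provability with finitely many oracles \cite[Section 8]{Joo21}, and not the version with a single oracle. Also, the construction without ordinals stops at $\Gamma_0$. Pakhomov and Lazar \cite{PL} have recently reached the Bachmann--Howard ordinal with a different calculus, which lives in second order arithmetic and yields $\Pi^1_1$ conservation results.

\paragraph{\bf Plan of the paper}
Section \ref{sec:prelim} fixes notation and collects known facts. Section \ref{sec:theory} defines $T$, and Section \ref{sec:fgh} shows that each level is complete for the levels below it. The reduction property is proven in Section \ref{sec:reduction} and the fine structure formula in Section \ref{sec:fine}. Section \ref{sec:analysis} computes the ordinals of worms. In Section \ref{sec:auto} we remove the ordinals from the recursion.

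\section{Preliminaries}\label{sec:prelim}

\subsection{Arithmetic}

We formulate $\ea$ with a symbol for each Kalm\'ar elementary function, so that its axioms are universal and bounded formulas are equivalent to open ones. Our base theory $\B$ is $\ea^+$, that is, $\ea$ plus the $\Pi^0_2$ axiom that superexponentiation is total. In $\B$ we can iterate any elementary operation on proofs. A statement holds \emph{verifiably} if $\B$ proves it with its parameters universally quantified. By the theorem of Friedman and Paris, $\Sigma^0_1$ collection is $\Pi^0_2$-conservative over $\B$ (see \cite{HP}). We therefore use it freely when verifying $\Pi^0_2$ statements.

We add one unary predicate $O$ to the language. The theory $\B$ has no axioms about $O$ beyond those for equality. In particular it has no induction for $O$. Hence we may substitute any formula for $O$ in a $\B$-proof. Such a substitution leaves G\"odel numbers alone, so it does not act under a box.

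Theories are given by r.e.\ indices, and a proof includes the computations that enumerate its axioms. Thus $\Prf_S(q,\psi)$ is elementary in $S$, $q$ and $\psi$, and $\Box_S\psi$ is $\exists q\,\Prf_S(q,\psi)$. The notations $S\subseteq S'$ and $S\equiv S'$ refer to sets of theorems. Numerals are binary. We write $\Box_S\psi(\dot x)$ as usual, and omit the dots when no confusion can arise.

We use Herbrand's theorem in the following form (compare \cite{KPT}). Its proof by cut elimination is available in $\B$. Each variable may stand for a tuple.

\begin{lemma}\label{lem:herbrand}
Let $V$ be a universal theory and $C(z)$ an open formula. Suppose that $\forall z\,\neg C(z)$ follows from $V$ and some axioms $\forall x\exists y\,D(x,y)$ with $D$ open. Then there are matrices $D_1,\ldots,D_n$ of these axioms, fresh variables $y_1,\ldots,y_n$ and terms $t_k=t_k(z,y_1,\ldots,y_{k-1})$ such that
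\[
V\vdash\neg\big(C(z)\wedge D_1(t_1,y_1)\wedge\cdots\wedge D_n(t_n,y_n)\big).
\]
\end{lemma}

\subsection{Transfinite provability logic}

In $\glp_\Lambda$ each modality $[\alpha]$ with $\alpha<\Lambda$ satisfies the axioms and rules of G\"odel--L\"ob logic. For $\xi<\alpha$ one also has \emph{monotonicity}, $[\xi]\psi\to[\alpha]\psi$, and \emph{negative introspection}, $\la\xi\ra\psi\to[\alpha]\la\xi\ra\psi$. A \emph{worm} is a formula $\la\alpha_1\ra\cdots\la\alpha_k\ra\top$. We concatenate worms as words. If all modalities of $A_1$ exceed $\alpha$, then $A_1\la\alpha\ra A_0$ is provably equivalent to $A_1\wedge\la\alpha\ra A_0$. If all modalities of $A$ are below $\xi$, then $\la\xi\ra\top\to A$ is provable.

The \emph{rank} $o(A)$ of a worm is given by $o(\top)=0$ and
\[
o(A_1\la0\ra A_0)=o(A_0)+1+o(A_1),\qquad o(\beta{\uparrow}A)=e^\beta(o(A)).
\]
Here $\beta{\uparrow}A$ replaces each modality $\xi$ by $\beta+\xi$. The functions $e^\beta$ fix $0$ and satisfy $e^{\beta+\beta'}=e^\beta\circ e^{\beta'}$, $e^1(1+\gamma)=\omega^{1+\gamma}$ and, for $\delta>0$, $e^{\omega^\delta}(1+\gamma)=\varphi_\delta(\gamma)$.

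A \emph{bracket term} is either $\top$ or $(a)b$ with $a$ and $b$ bracket terms. The worm of $b=(a_1)\cdots(a_k)\top$ is $\la|a_1|\ra\cdots\la|a_k|\ra\top$, and the \emph{value} $|b|$ is the rank of this worm. The next theorem is due to Beklemishev \cite{Bek05}; see also \cite{BFJ,FH}. It is proven by elementary computations with normal forms and holds verifiably.

\begin{theorem}\label{thm:worms}
Let $A$ and $A'$ be worms of $\glp_{\Gamma_0}$.
\begin{enumerate}
\item If $o(A)<o(A')$, then $A'\to\la0\ra A$ is derivable. If $o(A)=o(A')$, then $A\leftrightarrow A'$ is derivable.
\item If $\mu$ occurs in $A$, then $\mu<e^\mu(1)\leq o(A)$.
\item Every ordinal below $\Gamma_0$ is the value of a bracket term, which can be found elementarily from its notation.
\end{enumerate}
\end{theorem}

\subsection{Ordinals and reflexive induction}

We fix a standard elementary notation system $(\Lambda,\prec)$ closed under addition and the binary Veblen function. We assume that $\ea$ proves that $\prec$ is linear, as well as the usual rules for comparing and computing with normal forms. The main example is $\Gamma_0$, but any larger standard system closed under these operations will do. We use well-foundedness only when speaking of the standard model.

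\begin{definition}
Put $f_\beta(0)=0$. For $\gamma\succ0$ put $f_1(\gamma)=\omega^\gamma$ and, if $\delta\succ0$, put $f_{\omega^\delta}(\gamma)=\varphi_\delta(\omega\cdot\gamma)$. If $\beta=\omega^{\delta_1}+\cdots+\omega^{\delta_k}$ in Cantor normal form, then $f_\beta=f_{\omega^{\delta_1}}\circ\cdots\circ f_{\omega^{\delta_k}}$. In particular $f_0$ is the identity.
\end{definition}

\begin{lemma}\label{lem:ordinals}
The following hold verifiably.
\begin{enumerate}
\item Each $f_\beta$ is strictly increasing and continuous, and $f_{\beta+\beta'}=f_\beta\circ f_{\beta'}$.
\item Given $\delta$ and $\gamma$, let $g=f_{\omega^\delta}(\gamma)$. There is a strictly increasing sequence $\eta_m=\eta_m(\delta,\gamma)$, elementary in $m,\delta,\gamma$ and with supremum $f_{\omega^\delta}(\gamma+1)$, such that
\[
\eta_0=g,\qquad \eta_{m+1}=\sup_{\mu\prec\omega^\delta}f_\mu(\eta_m+1+g).
\]
\end{enumerate}
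\end{lemma}

\begin{proof}
For $\delta\succ0$, the non-zero common fixed points of the $f_{\omega^{\delta'}}$ with $\delta'\prec\delta$ are exactly the values of $\varphi_\delta$, since $\omega\cdot x=x$ for $\varepsilon$-numbers $x$. This gives the composition law, and the rest of Item 1 is clear.

For Item 2 with $\delta=0$, take $\eta_m=g+(1+g)\cdot m$. This is $m$ if $\gamma=0$ and $\omega^\gamma\cdot(m+1)$ otherwise. For $\delta\succ0$, let $\eta_{m+1}$ be the least value of $\varphi_\delta$ above $\eta_m$. Thus $\eta_{m+1}=\varphi_\delta(m)$ if $\gamma=0$, and $\eta_m=\varphi_\delta(\omega\cdot\gamma+m)$ otherwise. The ordinal $x=\eta_m+1+g$ lies strictly between $\eta_m$ and $\eta_{m+1}$. So $\sup_\mu f_\mu(x)$, which is the next common fixed point above $x$, equals $\eta_{m+1}$. On notations, a suitable $\mu$ for a given term below $\eta_{m+1}$ is found by the usual elementary recursion on that term.
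\end{proof}

By L\"ob's theorem, in order to prove a sentence $\Theta$ in $\B$ we may assume $\Box_\B\Theta$. We call this \emph{reflexive induction}; it is Schmerl's principle \cite{Sch} with the ordering left out. If $\Theta$ is $\Pi^0_2$, then so is $\Box_\B\Theta\to\Theta$, and collection remains available.

\section{A minimal theory for M\"unchhausen provability}\label{sec:theory}

A \emph{query} is a finite set of pairs $(\xi,\psi)$, each consisting of a level $\xi\in\Lambda$ and a sentence $\psi$. We arrange the coding so that every number is read as a query. The \emph{height} $h(s)$ is the least ordinal above all levels in $s$. The predicate $O(s)$ is meant to say that $\la\xi\ra\psi$ holds for all $(\xi,\psi)\in s$.

\begin{definition}\label{def:T}
For a theory $S$ we put
\[
[\alpha]_S\psi\ :=\ \exists s\,\big(h(s)\preceq\alpha\wedge O(s)\wedge\Box_S(O(\dot s)\to\psi)\big),\qquad \la\alpha\ra S\ :=\ \neg[\alpha]_S\bot .
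\]
We write $\Box$ and $[\alpha]$ for $\Box_T$ and $[\alpha]_T$, and $\Diamond$ and $\la\alpha\ra$ for their duals. Here $T$ is any extension of $\B$ by a single axiom that is $\B$-provably equivalent to
\[
\M\ :=\ \forall s\,\big(O(s)\leftrightarrow\forall(\xi,\psi){\in}s\ \la\xi\ra\psi\big).
\]
\end{definition}

Such a $T$ exists by the fixpoint theorem. Replacing $O(s)$ by its equivalent, both outside and inside the box, turns the definition of $[\alpha]$ into the recursion of \cite[Section 8]{Joo21}. So $T$ is a M\"unchhausen theory in Joosten's sense. From now on $S$, $S'$ and $U$ range over extensions of $T$. Note that $\la\alpha\ra(T+\psi)$ is equivalent to $\la\alpha\ra\psi$.

It matters that $T$ is weak. In a theory with $\Sigma^0_1$ induction, $\la1\ra\top$ proves $\forall n\,\la0\ra^n\top$, and the reduction property fails at the first step. This applies to the formalisation over $\mathrm{ACA}_0$ in \cite{Joo21}.

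Let us write $s'\lhd s$ if for some $(\xi,\psi)\in s$ we have $h(s')\preceq\xi$ and $\Box(O(\dot s')\to\neg\psi)$. This relation has the form $\exists p\,E(s,s',p)$ with $E$ elementary, and it implies $h(s')\prec h(s)$. For a formula $F(s)$ put
\[
F^+(s)\ :=\ \neg\exists s'\,\big(s'\lhd s\wedge F(s')\big).
\]
Then $\M$ says that $O(s)\leftrightarrow O^+(s)$ for all $s$. By $\M(\alpha)$ we denote the restriction of this statement to queries with $h(s)\preceq\alpha$.

If $\prec$ is well-founded, then exactly one set $O\subseteq\mathbb N$ satisfies $\M$. This gives the \emph{standard model} of $T$. Whenever $S$ is true in it, so is $\la\alpha\ra S$. In particular all worms are true.

\begin{definition}
A \emph{$\Sigma_\alpha$ formula} has the form $\exists s\,(h(s)\preceq\alpha\wedge O(s)\wedge\sigma)$ with $\sigma\in\Sigma^0_1$. A \emph{$\Pi_\alpha$ formula} is the negation of one. We call a sentence $\Sigma_\alpha$ or $\Pi_\alpha$ if it is $T$-provably equivalent to a sentence of the corresponding form.
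\end{definition}

Being a $\Pi_\alpha$ sentence is a $\Sigma^0_1$ property. The classes grow with $\alpha$ and are closed under $\wedge$ and $\vee$, as one sees by taking unions of queries. The sentence $\la\alpha\ra S$ is $\Pi_\alpha$, and $\la\xi\ra\psi$ is also $\Sigma_{\xi+1}$. The class $\Pi_0$ corresponds to $\Pi^0_1$.

The results of this section and the next are schemata whose proofs depend elementarily on the formulas involved. We may therefore use them when reasoning in $\B$ about provability in $T$.

\begin{lemma}\label{lem:basic}
Let $\pi$ be a $\Pi_\alpha$ formula. Then $\B$ proves that $\M(\alpha)$ implies the following.
\begin{enumerate}
\item The predicate $[\alpha]_S$ contains the theorems of $S$, is closed under modus ponens, and contains $[\xi]_S$ for $\xi\preceq\alpha$. Moreover, $[0]_S$ is $\Box_S$.
\item $\neg\pi\to[\alpha]\neg\pi$, and hence $\la\alpha\ra S\wedge\Box_S\pi\to\pi$.
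\item If $h(s)\preceq\alpha$ and $\neg O(s)$, then $[\alpha]\neg O(\dot s)$.
\item If every $\Pi_\alpha$ theorem of $S$ is a theorem of $S'$, then $\la\alpha\ra S'\to\la\alpha\ra S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By $\M(\alpha)$, the empty query is true, and $O(s\cup s')\leftrightarrow O(s)\wedge O(s')$ for queries of height at most $\alpha$. The theory $T$ proves the same for all queries. This gives Item 1. For Item 2, a query that witnesses $\neg\pi$ also witnesses $[\alpha]\neg\pi$, by provable $\Sigma^0_1$ completeness. For Item 3 there is a true $s'\lhd s$, and then $\Box(O(\dot s')\to\neg O(\dot s))$. For Item 4, a witness to $[\alpha]_S\bot$ is a true query $s$ such that $S$ proves the $\Pi_\alpha$ sentence $\neg O(\overline s)$.
\end{proof}

\begin{corollary}[Joosten \cite{Joo21}]\label{cor:sound}
$\glp_\Lambda$ is sound for $T$.
\end{corollary}

\begin{proof}
Transitivity and negative introspection are instances of Item 2. L\"ob's axiom follows from the derivability conditions as usual.
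\end{proof}

\section{On the complexity of M\"unchhausen provability}\label{sec:fgh}

If $S$ has infinitely many axioms, then $\la\xi\ra S$ is not itself an oracle. We shall need that it is nevertheless provable at level $\xi+1$ when true. This follows from a version of the Friedman--Goldfarb--Harrington theorem; see \cite{Vis}, and \cite{Joo15} for the finite levels. The usual proof compares least witnesses, which we cannot do without induction for $O$. We use instead a small reflection argument in the style of \cite{VV}, together with a query of possibly non-standard size.

\begin{theorem}\label{thm:fgh}
For every $\Pi_\xi$ formula $\pi$ there is a formula $\chi$ with the same parameters such that $\B$ proves
\begin{enumerate}
\item $\la\xi\ra\chi\to\pi$;
\item $\M(\xi+1)\wedge\la\xi+1\ra\top\wedge\pi\to\la\xi\ra\chi$;
\item $\M(\xi+1)\wedge\pi\to[\xi+1]\pi$.
\end{enumerate}
\end{theorem}

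\begin{proof}
Write $\neg\pi$ as $\exists y\,w(y)$. Here $w(y)$ says that $y$ is a pair $(s,u)$ with $h(s)\preceq\xi$, $O(s)$ and some elementary condition on $s$ and $u$. Let $p(z,\kappa)$ say that $z$ is a pair $(s,u)$ with $h(s)\preceq\xi$, $O(s)$ and $\Prf_T(u,O(\dot s)\to\kappa)$. Thus $[\xi]\kappa$ is $\exists z\,p(z,\kappa)$. Take a fixpoint
\[
\kappa\ \leftrightarrow\ \exists y\,\big(w(y)\wedge\forall z{<}y\ \neg p(z,\kappa)\big)
\]
and let $\chi=\neg\kappa$. We reason in $\B$.

{\bf Item 1.} For every $z$ we have $\Box(p(\dot z,\kappa)\to\kappa)$. Indeed, either the elementary part of $p(z,\kappa)$ fails and $T$ refutes it, or $z$ contains a proof of $O(\overline s)\to\kappa$. These proofs are obtained elementarily from $z$, so for every $y$ we get $\Box(\exists z{<}\dot y\ p(z,\kappa)\to\kappa)$. By the choice of $\kappa$ this yields $\Box(w(\dot y)\to\kappa)$. Hence, if $w(y)$ holds with $y=(s,u)$, then $s$ witnesses $[\xi]\kappa$.

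{\bf Item 2.} Assume the antecedent and suppose that $p(z,\kappa)$ for some $z$. Then $[\xi]\kappa$ and $[\xi]p(\dot z,\kappa)$, so that
\begin{equation}\label{eq:fgh}
[\xi]\,\exists y{\leq}\dot z\ w(y).
\end{equation}
Since $\pi$ holds, $w(y)$ is false for each $y\leq z$. By Lemma \ref{lem:basic}.3 we get $[\xi]\neg w(\dot y)$, and by $\la\xi\ra\top$ we get $\la\xi\ra\neg w(\dot y)$. So the query
\[
s=\{(\xi,\neg w(\overline y)):y\leq z\},
\]
which has height $\xi+1$, is true. Now $T$ proves $\forall y\,(w(y)\to[\xi]w(\dot y))$, so it proves $O(\overline s)\to\forall y{\leq}\overline z\ \neg w(y)$. Together with \eqref{eq:fgh} this gives $[\xi+1]\bot$, a contradiction.

{\bf Item 3.} This is trivial if $[\xi+1]\bot$. Otherwise the query $\{(\xi,\chi)\}$ is true by Item 2, and it provably implies $\pi$ by Item 1.
\end{proof}

\begin{corollary}\label{cor:absorb}
If $\xi\prec\beta$ and $\rho$ is $\Pi_\xi$, then $T\vdash\rho\wedge\la\beta\ra S\to\la\beta\ra(S+\rho)$.
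\end{corollary}

At the finite levels we recover the usual hierarchy. By $\RFN_{n+1}(S)$ we denote the sentence expressing uniform $\Pi^0_{n+1}$ reflection for $S$.

\begin{lemma}\label{lem:finite}
Let $n$ be a natural number. Over $\B+\M(n)+\la n\ra\top$, every $\Sigma^0_{n+1}$ formula is equivalent to a $\Sigma_n$ formula. Consequently, $\B+\M(n)\vdash\tau\to[n]\tau$ for $\tau\in\Sigma^0_{n+1}$, and $T\vdash\la n\ra S\leftrightarrow\RFN_{n+1}(S)$.
\end{lemma}

\begin{proof}
By induction on $n$ we find a $\Sigma_n$ formula $\tau'$ such that $\B+\M(n)$ proves $\tau'\to\tau$ and $\la n\ra\top\wedge\tau\to\tau'$. The case $n=0$ is clear. Let $\tau=\exists y\,\neg\tau_0(y)$ with $\tau_0\in\Sigma^0_{n+1}$. Apply Theorem \ref{thm:fgh} to $\neg\tau_0'(y)$ and let $\tau'$ be $\exists y\,\la n\ra\chi(\dot y)$, written in $\Sigma_{n+1}$ form. Items 1 and 2 of that theorem give the two implications, since $\la n\ra\chi$ implies $\la n\ra\top$.

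Lemma \ref{lem:basic}.2 now gives $\tau\to[n]\tau$, and hence $\la n\ra S\to\RFN_{n+1}(S)$. For the converse, unfolding the recursion shows that on queries of height at most $n$ the predicate $O$ is provably $\Pi^0_n$.
\end{proof}

The same theorem shows that the hierarchy keeps step with the Turing jumps, as Joosten intended. In the standard model let $O_\alpha$ be the set of true queries of height at most $\alpha$. The sets r.e.\ in $O_\alpha$ are the $\Sigma_\alpha$ sets, because a negative answer about $s$ is witnessed by a true $s'\lhd s$. By Theorem \ref{thm:fgh}, $O_{\alpha+1}$ is therefore uniformly equivalent to the jump of $O_\alpha$. At limits we have the join, so $O_\alpha$ has degree $\mathbf 0^{(\alpha)}$.

\section{The reduction property for M\"unchhausen provability}\label{sec:reduction}

Proofs of the reduction property require the axioms of the base theory to be of low complexity. The axiom $\M$ speaks about all levels at once, so we first show how to discard the high ones. The idea is akin to Kreisel's observation that the inconsistency of a theory is $\Pi^0_1$-conservative over it.

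\subsection{Discarding the higher levels}

\begin{lemma}\label{lem:collapse}
Verifiably, let $\theta$ be a theorem of $T$ in which $O$ occurs only in contexts $h(s)\preceq\xi\wedge O(s)$ with $\xi\preceq\alpha$. Then
\[
\B+\M(\alpha)\vdash(\neg\theta\to[\alpha]\neg\theta)\to\theta.
\]
\end{lemma}

\begin{proof}
We reason in $\B+\M(\alpha)$. We have $\Box\theta$, so the claim is clear if $\la\alpha\ra\top$. Otherwise there is a true query $s_0$ of height at most $\alpha$ with $\Box\neg O(\dot s_0)$. Put $F(s):=h(s)\preceq\alpha\wedge O(s)$. If $h(s)\preceq\alpha$, then $F(s)\leftrightarrow F^+(s)$ by $\M(\alpha)$. If $h(s)\succ\alpha$, then $s$ contains a level $\succeq\alpha$. Hence $s_0\lhd s$, and both $F(s)$ and $F^+(s)$ are false. So $F$ satisfies $\M$. Substituting $F$ for $O$ in the given proof of $\theta$, we obtain a sentence equivalent to $\theta$.
\end{proof}

\begin{corollary}\label{cor:conservative}
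$T$ is conservative over $\B$ for arithmetical sentences. For each $n$, the conservation of $\Pi^0_{n+1}$ sentences holds verifiably.
\end{corollary}

\begin{proof}
Let $F_0(s)$ be $\top$ and $F_{k+1}=F_k^+$. By induction on $k$, the arithmetical formula $F_{k+1}$ satisfies $\M(k)$, provably in $\B$. Substitute $F_{n+1}$ for $O$ in Lemmas \ref{lem:finite} and \ref{lem:collapse}.
\end{proof}

\subsection{The reduction theorem}

\begin{definition}
For $\beta\succ0$ we put
\[
Q^\beta_0(S):=S,\qquad Q^\beta_{m+1}(S):=S+\{\la\xi\ra Q^\beta_m(S):\xi\prec\beta\}.
\]
\end{definition}

For $\beta=\alpha+1$ only the axiom with $\xi=\alpha$ matters, and we get Beklemishev's iterations.

\begin{theorem}[Reduction]\label{thm:reduction}
Verifiably, for all $\xi\prec\beta$ and all $S$:
\begin{enumerate}
\item $T+\la\beta\ra S$ proves $\la\xi\ra Q^\beta_m(S)$ for every $m$;
\item every $\Pi_\xi$ theorem of $T+\la\beta\ra S$ is a theorem of $T+\la\xi\ra Q^\beta_m(S)$ for some $m$.
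\end{enumerate}
\end{theorem}

\begin{proof}
We write $Q_m$ for $Q^\beta_m(S)$.

{\bf Item 1.} We show that $T+\la\beta\ra S\vdash\forall\xi{\prec}\beta\ \la\xi\ra Q_m$ by induction on $m$. The case $m=0$ is monotonicity. For the step we reason in $T+\la\beta\ra S$ and suppose $[\xi]_{Q_{m+1}}\bot$. By monotonicity, the proof involved needs only $S$ and a single axiom $\la\zeta\ra Q_m$ with $\zeta\prec\beta$. This axiom is true by the induction hypothesis, and it is $\Pi_\zeta$. Corollary \ref{cor:absorb} gives $\la\beta\ra(S+\la\zeta\ra Q_m)$, a contradiction.

{\bf Item 2.} Let $T\vdash\la\beta\ra S\to\pi$. We may assume that $\pi$ is $\forall z\,\neg C_0(z)$, where $z=(s,u)$ and $C_0$ is the conjunction of $h(s)\preceq\xi$, $O(s)$ and an elementary condition. We proceed in three steps.

\emph{First we pass to a theory that applies $O$ only to queries of height below $\beta$.} Let $W$ consist of $\B$ and the axioms
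\begin{align}
&\forall s,s',p\ \big(h(s)\prec\beta\wedge E(s,s',p)\to\neg(O(s)\wedge O(s'))\big),\label{eq:w1}\\
&\forall s\,\exists s',p\ \big(h(s)\prec\beta\to O(s)\vee(E(s,s',p)\wedge O(s'))\big),\label{eq:w2}\\
&\forall s,q\,\exists s',p\ \big(h(s)\preceq\beta\wedge\Prf_S(q,\neg O(\dot s))\to E(s,s',p)\wedge O(s')\big).\label{eq:w3}
\end{align}
We claim that $W\vdash\pi$. By \eqref{eq:w1} and \eqref{eq:w2}, $O$ and $O^+$ agree on heights below $\beta$. Since $\lhd$ lowers the height, $O^+$ and $O^{++}$ agree on heights up to $\beta$. Likewise $O^{++}$ and $O^{+++}$ agree on heights up to $\beta+1$. Thus $O^{++}$ satisfies $\M(\beta+1)$, and by \eqref{eq:w3} it satisfies $\la\beta\ra S$.

Let $\theta$ be $\la\beta\ra S\to\pi$. By Theorem \ref{thm:fgh}.3 and Lemma \ref{lem:basic}.2, the theory $\B+\M(\beta+1)$ proves $\neg\theta\to[\beta+1]\neg\theta$. By Lemma \ref{lem:collapse} it proves $\theta$. So $W$ proves $\pi$ with $O^{++}$ in place of $O$, and this is equivalent to $\pi$.

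\emph{Next we apply Herbrand's theorem.} Take $V$ to be $\ea$ together with \eqref{eq:w1}, so that $V\subseteq T$. The remaining axioms are \eqref{eq:w2}, \eqref{eq:w3} and the totality of superexponentiation. Lemma \ref{lem:herbrand} provides formulas
\[
C_k\ :=\ C_0(z)\wedge D_1(t_1,y_1)\wedge\cdots\wedge D_k(t_k,y_k)\qquad(k\leq n)
\]
such that $T\vdash\neg C_n$.

To each of the three matrices $D(x,y)$ we assign an elementary term $\ell_D(x)$ whose values are provably below $\beta$. For \eqref{eq:w2} it is $h(s)$, provided that $h(s)\prec\beta$. For \eqref{eq:w3} it is the greatest level in $s$, provided that $0\prec h(s)\preceq\beta$. In all other cases it is $0$. The predicate $O$ occurs only positively in $D$. Moreover, if $D(x,y)$ holds, then it holds either for elementary reasons or because of one true query of height at most $\ell_D(x)$. Putting $\ell_k=\max(\xi,\ell_{D_1}(t_1),\ldots,\ell_{D_k}(t_k))$, we thus have
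\begin{equation}\label{eq:complete}
T\vdash C_k\to[\ell_k]\,C_k(\dot z,\dot y_1,\ldots,\dot y_k).
\end{equation}
It is essential that $\ell_{k+1}$ does not depend on $y_{k+1}$.

\emph{Finally we eliminate the instances one by one.} By downward induction on $k$ we show that
\begin{equation}\label{eq:backward}
T\vdash C_k\to\neg\la\ell_k\ra Q_{n-k}.
\end{equation}
For $k=n$ this is trivial. Assume it for $k+1$ and put $m=n-k-1$. We reason in $T$ and fix $z,y_1,\ldots,y_k$ that satisfy $C_k$. These numbers determine the value $t$ of $t_{k+1}$ and the value $\ell\prec\beta$ of $\ell_{k+1}$. Write $\overline{C_k}$ for $C_k$ with their numerals substituted.

The sentence $\la\ell\ra Q_m$ is an axiom of $Q_{m+1}$. By the induction hypothesis, used under the box, $Q_{m+1}$ therefore proves
\[
\overline{C_k}\to\neg\exists y\,D_{k+1}(\overline t,y).
\]
On the other hand, $S$ proves $\exists y\,D_{k+1}(\overline t,y)$. For \eqref{eq:w2} and superexponentiation this is an instance of a theorem of $T$. For \eqref{eq:w3}, let $t=(s,q)$. If the elementary antecedent is false, then $S$ refutes it. If it is true, then $q$ is an $S$-proof of $\neg O(\overline s)$, and $\M$ yields the consequent. Hence $Q_{m+1}$ refutes $\overline{C_k}$. With \eqref{eq:complete} we obtain $\neg\la\ell_k\ra Q_{m+1}$, as required.

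For $k=0$, \eqref{eq:backward} says that $T+\la\xi\ra Q_n\vdash\pi$.

The argument consists of one application of Herbrand's theorem and of finite iterations of elementary operations on proofs. It can thus be carried out in $\B$.
\end{proof}

One might have hoped that at a limit $\lambda$ one round of the schema would suffice, as in \cite{BP}. This cannot be arranged by choosing another interpretation in which the levels are quantified.

\begin{proposition}\label{prop:nogo}
Let $V$ be any r.e.\ extension of $\ea$ with a binary predicate $[\alpha]\psi$. Suppose that $V$ proves $\Box_V\psi\to[\alpha]\psi$, closure under modus ponens, monotonicity and negative introspection, with levels and sentences universally quantified. Then for each limit $\lambda$, the theory $V+\la\lambda\ra\top$ proves the consistency of $V+\{\la\xi\ra\top:\xi\prec\lambda\}$. If the latter theory is consistent, the former is therefore not $\Pi^0_1$-conservative over it.
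\end{proposition}

\begin{proof}
Reason in $V+\la\lambda\ra\top$. By monotonicity, an inconsistency would give $\Box_V\neg\la\xi\ra\top$ for one $\xi\prec\lambda$. But $\la\xi\ra\top$ holds, whence $[\lambda]\la\xi\ra\top$, and so $[\lambda]\bot$.
\end{proof}

\section{The fine structure theorem}\label{sec:fine}

For a sentence $\theta$, the fixpoint theorem gives Turing progressions such that verifiably
\[
R^\gamma_\alpha(\theta)\ =\ T+\theta+\{\la\alpha\ra R^{\gamma'}_\alpha(\theta):\gamma'\prec\gamma\}.
\]
The axioms $\la\alpha\ra R^{\gamma'}_\alpha(\theta)$ become provably stronger as $\gamma'$ grows. So a proof in $R_\alpha^\gamma(\theta)$ needs at most one of them.

We write $U\red_\alpha S$ if $S\subseteq U$ and every $\Pi_\alpha$ theorem of $U$ is a theorem of $S$. This is a transitive $\Pi^0_2$ relation, and it implies $U\red_\xi S$ for $\xi\preceq\alpha$. By Lemma \ref{lem:basic}.4,
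\begin{equation}\label{eq:transfer}
\text{if $T$ proves $U\red_\alpha S$, then $T\vdash\la\alpha\ra U\leftrightarrow\la\alpha\ra S$.}
\end{equation}

\begin{lemma}\label{lem:prog}
The following hold verifiably.
\begin{enumerate}
\item If $\rho$ is $\Pi_\xi$ and $\xi\prec\alpha$, then $R^\gamma_\alpha(\theta\wedge\rho)\equiv R^\gamma_\alpha(\theta)+\rho$.
\item If $\rho$ is $\la\alpha\ra R^\eta_\alpha(\theta)$, then $R^\gamma_\alpha(\theta\wedge\rho)\equiv R_\alpha^{\eta+1+\gamma}(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use reflexive induction and compare axioms. In Item 1, the hypothesis and \eqref{eq:transfer} make $\la\alpha\ra R^{\gamma'}_\alpha(\theta\wedge\rho)$ equivalent to $\la\alpha\ra(R^{\gamma'}_\alpha(\theta)+\rho)$. In the presence of $\rho$ this is equivalent to $\la\alpha\ra R^{\gamma'}_\alpha(\theta)$, by Corollary \ref{cor:absorb}. In Item 2, they make it equivalent to $\la\alpha\ra R_\alpha^{\eta+1+\gamma'}(\theta)$. The remaining axioms on the right are $\theta$, $\rho$ and consequences of $\rho$.
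\end{proof}

\begin{theorem}[Fine structure]\label{thm:fine}
Verifiably, for all $\alpha,\beta,\gamma$ and every $\Pi_{\alpha+1}$ sentence $\theta$,
\[
R^\gamma_{\alpha+\beta}(\theta)\ \red_\alpha\ R_\alpha^{f_\beta(\gamma)}(\theta).
\]
\end{theorem}

\begin{proof}
Call this statement $\Theta$. We prove it together with a statement $\Psi$ that computes the theories occurring in the reduction theorem.
\begin{quote}
$\Psi$: For all $\alpha,\delta,\gamma,m$ and every $\Pi_{\alpha+1}$ sentence $\theta$, if $\lambda=\alpha+\omega^\delta$ and $\alpha\preceq\zeta\prec\lambda$, then
\[
Q^\lambda_m\big(R^\gamma_\lambda(\theta)\big)\ \red_\zeta\ R_\zeta^{\eta_m(\delta,\gamma)}(\theta).
\]
\end{quote}
Both statements are $\Pi^0_2$. By reflexive induction we reason in $\B$, with collection, and assume that $\B$ proves $\Theta\wedge\Psi$. Then $T$ proves it as well.

{\bf Proof of $\Theta$.} The cases $\beta=0$ and $\gamma=0$ are trivial. Otherwise write $\beta=\beta_0+\omega^\delta$, and put $\alpha'=\alpha+\beta_0$ and $\lambda=\alpha'+\omega^\delta=\alpha+\beta$. For $\gamma'\prec\gamma$ and a number $m$ let
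\[
U_{\gamma',m}=Q^\lambda_m\big(R_\lambda^{\gamma'}(\theta)\big),\qquad x_{\gamma',m}=f_{\beta_0}\big(\eta_m(\delta,\gamma')\big).
\]
By Lemma \ref{lem:ordinals}, the ordinals $x_{\gamma',m}$ lie below $f_\beta(\gamma)$ and are cofinal in it. Using first $\Psi$ and then $\Theta$, the theory $T$ proves
\[
U_{\gamma',m}\ \red_{\alpha'}\ R_{\alpha'}^{\eta_m(\delta,\gamma')}(\theta)\ \red_\alpha\ R_\alpha^{x_{\gamma',m}}(\theta).
\]
By \eqref{eq:transfer}, each $\la\alpha\ra U_{\gamma',m}$ is thus equivalent in $T$ to $\la\alpha\ra R_\alpha^{x_{\gamma',m}}(\theta)$. Therefore
\begin{equation}\label{eq:axioms}
R_\alpha^{f_\beta(\gamma)}(\theta)\ \equiv\ T+\theta+\{\la\alpha\ra U_{\gamma',m}:\gamma'\prec\gamma,\ m\in\mathbb N\}.
\end{equation}
By Theorem \ref{thm:reduction}.1, the right-hand side is contained in $R^\gamma_\lambda(\theta)$.

Conversely, let $\pi$ be a $\Pi_\alpha$ theorem of $R^\gamma_\lambda(\theta)$. It follows in $T$ from $\theta$ and one axiom $\la\lambda\ra R_\lambda^{\gamma'}(\theta)$. As $\theta$ is $\Pi_\lambda$, this axiom implies $\theta$ by Lemma \ref{lem:basic}.2. By Theorem \ref{thm:reduction}.2, $\pi$ follows from some $\la\alpha\ra U_{\gamma',m}$, and \eqref{eq:axioms} applies.

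{\bf Proof of $\Psi$.} We may now use $\Theta$ itself, and not merely its provability. Write $U_m=Q^\lambda_m(R^\gamma_\lambda(\theta))$, $\eta_m=\eta_m(\delta,\gamma)$ and $g=f_{\omega^\delta}(\gamma)$. Note that $\zeta+\omega^\delta=\lambda$ whenever $\alpha\preceq\zeta\prec\lambda$. So the case $m=0$ is an instance of $\Theta$.

Consider $U_{m+1}$. It is equivalent to the increasing union of the theories $R^\gamma_\lambda(\theta)+\la\xi\ra U_m$, where $\xi=\zeta+\mu$ and $\mu\prec\omega^\delta$. Fix such a $\xi$ and put $\rho=\la\xi\ra R_\xi^{\eta_m}(\theta)$. Since $T$ proves $\Psi$, it proves $\la\xi\ra U_m\leftrightarrow\rho$. The sentence $\rho$ is $\Pi_\xi$ and $\theta\wedge\rho$ is $\Pi_{\xi+1}$. Hence
\[
\begin{array}{rcll}
R^\gamma_\lambda(\theta)+\la\xi\ra U_m&\equiv&R^\gamma_\lambda(\theta\wedge\rho)&\text{by Lemma \ref{lem:prog}.1,}\\[2pt]
&\red_\xi&R^g_\xi(\theta\wedge\rho)&\text{by $\Theta$,}\\[2pt]
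&\equiv&R_\xi^{\eta_m+1+g}(\theta)&\text{by Lemma \ref{lem:prog}.2,}\\[2pt]
&\red_\zeta&R_\zeta^{f_\mu(\eta_m+1+g)}(\theta)&\text{by $\Theta$.}
\end{array}
\]
Taking the union over $\mu$ and using Lemma \ref{lem:ordinals}.2, we get $U_{m+1}\red_\zeta R_\zeta^{\eta_{m+1}}(\theta)$.
\end{proof}

\section{Ordinal analysis of worms}\label{sec:analysis}

For a worm $A$ all of whose modalities are at least $\alpha$, we define $\ord_\alpha(A)$ as follows.
\begin{itemize}
\item $\ord_\alpha(\top)=0$.
\item If $A=A_1\la\alpha\ra A_0$ and $\alpha$ does not occur in $A_1$, then $\ord_\alpha(A)=\ord_\alpha(A_0)+1+\ord_\alpha(A_1)$.
\item If the least modality of $A$ is $\alpha+\beta$ with $\beta\succ0$, then $\ord_\alpha(A)=f_\beta(\ord_{\alpha+\beta}(A))$.
\end{itemize}
For $\alpha=0$ this is the recursion for the rank $o$, with $f_\beta$ in place of $e^\beta$.

\begin{theorem}\label{thm:wormord}
For each such $A$ and $\alpha$ we have, verifiably, $T+A\red_\alpha R_\alpha^{\ord_\alpha(A)}(\top)$.
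\end{theorem}

\begin{proof}
We use induction on the length of $A$. By Theorem \ref{thm:fine}, the third clause reduces to the second. So let $A=A_1\la\alpha\ra A_0$ and put $x=\ord_{\alpha+1}(A_1)$. Then $\ord_\alpha(A_1)=f_1(x)$. By the induction hypothesis and \eqref{eq:transfer}, $\la\alpha\ra A_0$ is equivalent to $\rho=\la\alpha\ra R_\alpha^{\ord_\alpha(A_0)}(\top)$. Hence $\rho$ is both $\Pi_\alpha$ and $\Sigma_{\alpha+1}$. If $\pi$ is $\Pi_{\alpha+1}$, then so is $\rho\to\pi$. Adding $\rho$ to both sides therefore preserves $\red_{\alpha+1}$. Using the induction hypothesis for $A_1$, Lemma \ref{lem:prog} and Theorem \ref{thm:fine}, we obtain
\[
T+A\ \equiv\ T+A_1+\rho\ \red_{\alpha+1}\ R^x_{\alpha+1}(\top\wedge\rho)\ \red_\alpha\ R_\alpha^{f_1(x)}(\top\wedge\rho)\ \equiv\ R_\alpha^{\ord_\alpha(A)}(\top).\qedhere
\]
\end{proof}

To state the outcome without mentioning $O$, let
\[
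\B^n_\gamma=\B+\{\RFN_{n+1}(\B^n_{\gamma'}):\gamma'\prec\gamma\}.
\]
Thus $\B^0_\gamma$ is Turing's progression by consistency over $\ea^+$. Let $\TI({\prec}\eta)$ be the schema of arithmetical transfinite induction up to each notation below $\eta$. It is classical that, for an $\varepsilon$-number $\eta$, the union of the $\B^n_\eta$ over all $n$ is $\pa+\TI({\prec}\eta)$; see \cite{KL,Sch,Bek03}.

\begin{corollary}\label{cor:analysis}\
\begin{enumerate}
\item For every worm $A$, the theories $T+A$ and $\B^0_{\ord_0(A)}$ verifiably have the same $\Pi^0_1$ theorems.
\item For $\alpha\succeq\omega$, the theories $T+\la\alpha\ra\top$ and $\pa+\TI({\prec}f_\alpha(1))$ have the same arithmetical theorems.
\end{enumerate}
\end{corollary}

\begin{proof}
For each $n$ we have, verifiably, $R^\gamma_n(\top)\equiv T+\B^n_\gamma$. Indeed, by reflexive induction and Lemma \ref{lem:finite}, $\la n\ra R_n^{\gamma'}(\top)$ is equivalent to $\RFN_{n+1}(T+\B^n_{\gamma'})$. By Corollary \ref{cor:conservative}, applied to $\Pi^0_{n+2}$ sentences, this is equivalent to $\RFN_{n+1}(\B^n_{\gamma'})$. Item 1 now follows from Theorem \ref{thm:wormord} and Corollary \ref{cor:conservative}.

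For Item 2, put $\eta=f_\alpha(1)$, which is an $\varepsilon$-number. Since $n+\alpha=\alpha$, we have $T+\la\alpha\ra\top\red_n T+\B^n_\eta$ for all $n$. Both theories prove $\la n\ra\top$, so by Lemma \ref{lem:finite} they have the same $\Pi^0_{n+1}$ theorems. Now apply Corollary \ref{cor:conservative} and take the union over $n$.
\end{proof}

On worms with finite modalities, $\ord_0$ agrees with the rank. Beyond these the two can differ.
\[
\begin{array}{l|cccc}
A&\la\omega\ra\top&\la\omega\ra\la\omega\ra\top&\la\omega+1\ra\top&\la\omega^\delta\ra\top\ \ (\delta\succ0)\\\hline
\text{rank }o(A)&\varepsilon_0&\varepsilon_1&\varepsilon_\omega&\varphi_\delta(0)\\
\Pi^0_1\text{ ordinal }\ord_0(A)&\varepsilon_\omega&\varepsilon_{\omega\cdot2}&\varepsilon_{\omega^2}&\varphi_\delta(\omega)
\end{array}
\]
The value $\varphi_\delta(0)$ belongs instead to the schema $\{\la\xi\ra\top:\xi\prec\omega^\delta\}$. Note also that no worm has its $\Pi^0_1$ ordinal in the interval $[\varepsilon_0,\varepsilon_\omega)$. So the approximation of Turing progressions by worms, which is available below $\varepsilon_0$, does not extend to the transfinite.

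\section{Removing the ordinals: autonomous M\"unchhausen provability}\label{sec:auto}

We now let sentences serve as levels. At level $\chi$, an oracle of level $\chi'$ may be used if $\chi$ proves the consistency of $\chi'$. The levels of oracles will be the sentences generated from $\top$ by the consistency operation that we are defining. In this section a query is a finite set of pairs $(a,\psi)$, where $a$ is a bracket term.

\begin{definition}
By the fixpoint theorem we simultaneously define a theory $T_*$ with provability predicate $\Box$, a formula $\abox\chi\psi$ with dual $\adia\chi\psi$, and an elementary translation $a\mapsto a^*$.
\begin{enumerate}
\item $\top^*=\top$ and $((a)b)^*=\adia{a^*}b^*$.
\item A query $s$ is \emph{admissible for $\chi$} if $\Box(\chi\to\Diamond a^*)$ for all $(a,\psi)\in s$.
\item $\abox\chi\psi$ says that $O(s)$ and $\Box(O(\dot s)\to\psi)$ hold for some $s$ admissible for $\chi$.
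\item $T_*$ is $\B$ together with $\M_*:=\forall s\,\big(O(s)\leftrightarrow\forall(a,\psi){\in}s\ \adia{a^*}\psi\big)$.
\end{enumerate}
\end{definition}

This definition mentions no ordinals and no ordering of the bracket terms. The operation $(\chi,\psi)\mapsto\adia\chi\psi$ respects provable equivalence in both arguments, so it acts on the Lindenbaum algebra of $T_*$. It is not obvious that $T_*$ has a standard model. Nor can it prove that its recursion is well-founded: if $\Box\neg a^*$, then oracles of level $a$ are admissible for $a^*$ itself.

To analyse $T_*$ we take $\Lambda=\Gamma_0$ and give the pair $(a,\psi)$ the level $|a|$. Let $[\alpha]$ and $\M$ be as in Definition \ref{def:T}, with $\Box$ read as provability in $T_*$. It does no harm that a level now has several names. We only ever used that the level of a pair can be computed, and a pair of a given level found, by elementary functions.

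\begin{lemma}\label{lem:auto}
$\B\vdash\M_*\vee\M\to\forall b\,\forall\psi\,\big(\abox{b^*}\psi\leftrightarrow[\,|b|\,]\psi\big)$. Consequently, $\B\vdash\M_*\leftrightarrow\M$.
\end{lemma}

\begin{proof}
By reflexive induction we reason in $\B$ and assume that $\B$ proves the first statement. Then $T_*$ identifies $\abox{b^*}$ with $[\,|b|\,]$ and proves $\M$. The proof of Corollary \ref{cor:sound} used nothing about the theory except that it extends $\B$ and proves $\M$. So $\glp_{\Gamma_0}$ is sound for $T_*$, and $b^*$ is provably equivalent to the worm of $b$. We obtain three facts.
\begin{itemize}
\item[(i)] If $|a|\prec|b|$, then $\Box(b^*\to\Diamond a^*)$.
\item[(ii)] If $|b|\preceq|a|$, then $\Diamond a^*\to\Diamond b^*$ is both true and provable.
\item[(iii)] If $b\neq\top$ and $\Box\neg b^*$, then $\Box[\xi]\bot$ for some $\xi\prec|b|$.
\end{itemize}
Fact (i) is Theorem \ref{thm:worms}.1. Under the hypothesis of (ii), the same theorem gives $\Box(a^*\to b^*\vee\Diamond b^*)$, which suffices. For (iii) we need a $\xi\prec|b|$ such that $\la\xi\ra\top$ provably implies $b^*$. Let $\mu$ be the greatest modality in the worm of $b$. If $\mu\succ0$, take $\xi=\mu+1$; this is below $|b|$ by Theorem \ref{thm:worms}.2, as $e^\mu(1)$ is a limit. Otherwise the worm is $\la0\ra^k\top$ and has rank $k$. Take $\xi=0$ if $k=1$, and $\xi=1$ if $k>1$.

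Now assume $\M_*\vee\M$ and fix $b$. We distinguish two cases.

{\bf Case $\Diamond b^*$.} We claim that $s$ is admissible for $b^*$ exactly when $h(s)\preceq|b|$, so that the two predicates agree. One direction is (i). For the other, suppose that $\Box(b^*\to\Diamond a^*)$ with $|b|\preceq|a|$. Then $\Box(b^*\to\Diamond b^*)$ by (ii). L\"ob's theorem gives $\Box\neg b^*$, contrary to the case assumption.

{\bf Case $\Box\neg b^*$.} Now every query is admissible for $b^*$. It suffices to show $[\,|b|\,]\bot$, since then both predicates hold of every $\psi$.

Suppose first that $\M$ holds. If $b=\top$, then $\Box\bot$ and the empty query is a witness. Otherwise take $\xi$ from (iii). If $[\xi]\bot$, we are done. If not, the query expressing $\la\xi\ra\top$ is true and refutable, and it has height at most $|b|$.

Suppose next that $\M_*$ holds. We first observe that for every term $a$,
\begin{equation}\label{eq:self}
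\Box\neg a^*\to\abox{a^*}\bot.
\end{equation}
Indeed, $\Box\neg a^*$ implies $\Box\abox{a^*}\bot$, by (iii) or trivially if $a=\top$. So the query $\{(a,\top)\}$ is refutable, and it is admissible for $a^*$. If it is true, it witnesses $\abox{a^*}\bot$. If it is false, then $\M_*$ gives $\abox{a^*}\bot$ directly.

Applying \eqref{eq:self} to $b$, we find a true and refutable query $s$. For each $(a,\psi)\in s$ we have $\adia{a^*}\psi$ by $\M_*$, and hence $\Diamond a^*$ by \eqref{eq:self}. As $\Diamond b^*$ fails, (ii) shows that $|a|\prec|b|$. Thus $h(s)\preceq|b|$, and $s$ witnesses $[\,|b|\,]\bot$.
\end{proof}

For the last theorem we use the known fact that $\atr$ has the same arithmetical theorems as $\pa+\TI({\prec}\Gamma_0)$; see \cite{FMS,Rat}.

\begin{theorem}\label{thm:auto}
Let $\mathfrak A$ be the set of elements of the Lindenbaum algebra of $T_*$ that are generated from $\top$ by the operation $\adia\chi\psi$.
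\begin{enumerate}
\item $T_*$ is conservative over $\ea^+$ and has a standard model in which all elements of $\mathfrak A$ are true.
\item The relation $T_*\vdash\chi\to\Diamond\chi'$ well-orders $\mathfrak A$ in type $\Gamma_0$.
\item If $A$ is the worm of $a$, then $T_*+a^*$ and $\B^0_{\ord_0(A)}$ have the same $\Pi^0_1$ theorems.
\item $T_*+\mathfrak A$ has the same arithmetical theorems as $\atr$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:auto}, $T_*$ is a theory $T$ in the sense of Definition \ref{def:T}, and each $a^*$ is equivalent to the worm of $a$. Items 1 and 3 thus follow from Section \ref{sec:theory} and Corollaries \ref{cor:conservative} and \ref{cor:analysis}.

By Theorem \ref{thm:worms}, terms of equal value give the same element of $\mathfrak A$, and $|a|\prec|b|$ implies $T_*\vdash b^*\to\Diamond a^*$. The relation is transitive, and it is irreflexive by Item 1 and G\"odel's second incompleteness theorem. So $a^*\mapsto|a|$ is an order isomorphism onto $\Gamma_0$, which proves Item 2.

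Finally, every worm follows from some $\la\alpha\ra\top$. Hence $T_*+\mathfrak A$ is the union of the theories $T_*+\la\alpha\ra\top$ with $\alpha\prec\Gamma_0$. The ordinals $f_\alpha(1)$ lie below $\Gamma_0$ and are cofinal in it, so Item 4 follows from Corollary \ref{cor:analysis}.2.
\end{proof}

\end{document}
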